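\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\def\spinc{\mathrm{Spin}^c}
\def\gst{g_{\mathrm{st}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Local knots and the $4$--genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knot $K\subset S^3$ can be placed in a ball in any closed oriented $3$--manifold $Y$. It is an open question whether $K$ can then bound a surface in $Y\times[0,1]$ of genus less than its $4$--ball genus $g_4(K)$. We settle the stable form of this question: the stable $4$--genus of $K$ is the same in every $Y$. We also show that the two genera themselves agree, for every $Y$, if $K$ is $\nu^+$--sharp, or if $g_4(K)$ exceeds by at most one the bound given by any additive invariant. For arbitrary knots the unstable question remains open.
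\end{abstract}

\section{Introduction}

One would like to know how much the minimal genus of a surface with given boundary depends on the $4$--manifold in which it lies. We study a basic instance of this problem. A knot in a $3$--ball can be regarded as a knot in any $3$--manifold $Y$, and a surface bounded by it in $Y\times[0,1]$ is free to wander through $Y$. Does this freedom ever lower the genus?

We first fix some conventions. Manifolds and embeddings are smooth, and manifolds are oriented. We write $I=[0,1]$. For a knot $K\subset S^3$, the reverse of its mirror is $-K$, the connected sum of $n$ copies of $K$ is $nK$, and the $4$--ball genus is $g_4(K)$.

\begin{defn}
Let $Y$ be a closed connected $3$--manifold. Given $K\subset S^3$, the {\it local knot} $K\subset Y$ is obtained by embedding in $Y$, preserving orientation, a $3$--ball which contains $K$. Let $g_Y(K)$ be the least genus of a compact, connected, properly embedded surface $G\subset Y\times I$ with $\partial G=K\times\{1\}$. No condition is put on the homology class of $G$.
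\end{defn}

\begin{defn}[Livingston \cite{Liv}]
The {\it stable $4$--genus} of $K$ is
\[
\gst(K)=\lim_{n\to\infty}\frac{g_4(nK)}{n}=\inf_{n\ge1}\frac{g_4(nK)}{n}.
\]
\end{defn}

Clearly $g_Y(K)\le g_4(K)$. The following question is discussed in \cite[Section~2]{KR} and \cite{PWY}.

\begin{ques}\label{ques:Main}
Is $g_Y(K)=g_4(K)$ for every $K$ and every $Y$?
\end{ques}

The answer is yes when $g_4(K)\le1$ \cite{BN,NOPP}, when $Y=S^1\times S^2$ \cite{DNPR}, and when $Y$ embeds in $S^4$ \cite{KR}. The lower bounds for $g_4$ given by Rasmussen's invariant and by $\tau$ remain valid for $g_Y$, by work of Dye, Kaestner and Kauffman \cite{DKK} and of Hedden and Raoux \cite{HR}. Recently, Park, Wu and Yang \cite{PWY} obtained a positive answer when $Y$ is a rational homology sphere and $K$ is {\it $\nu^+$--sharp}, meaning that $g_4(K)=\max\{\nu^+(K),\nu^+(-K)\}$.

Our main theorem applies to all $K$ and all $Y$.

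\begin{thm}\label{thm:Main}
Let $Y$ be a closed, connected $3$--manifold, and let $G\subset Y\times I$ be a connected surface of genus $g$ bounded by the local knot $K\times\{1\}$. Let $H$ be the image of $\pi_1(G)$ in $\pi_1(Y)$.

\noindent(1) If $H$ has finite order $n$, then $g_4(nK)\le n(g-1)+1$.

\noindent(2) If $H$ is infinite, then $\gst(K)\le g-1$.
\end{thm}

Part (1) is a short extension of the covering argument of \cite{BN,NOPP}, and the work lies in part (2). The theorem answers the stable version of Question~\ref{ques:Main}.

\begin{cor}\label{cor:Stable}
For every $K$ and $Y$ we have $\gst(K)\le g_Y(K)$, and
\[
\lim_{n\to\infty}\frac{g_Y(nK)}{n}=\gst(K).
\]
\end{cor}

It also says that a surface which makes use of $\pi_1(Y)$ pays for doing so. This gives exact answers even when the usual lower bounds are not sharp. Call a real-valued knot invariant $\phi$ an {\it additive genus bound} if it is additive under connected sum and $|\phi|\le g_4$. Examples are $\tau$, $s/2$, all slice-torus invariants, and half of the signature $\sigma$.

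\begin{cor}\label{cor:Exact}
If $g_4(K)<\gst(K)+\frac32$, then $g_Y(K)=g_4(K)$ for every $Y$. In particular, this holds if $g_4(K)\le|\phi(K)|+1$ for some additive genus bound $\phi$. When $\pi_1(Y)$ is torsion-free, the hypothesis $g_4(K)<\gst(K)+2$ suffices.
\end{cor}

For instance, an alternating knot is $\nu^+$--sharp only if $g_4=|\sigma|/2$ \cite{HW}, while Corollary~\ref{cor:Exact} also covers those with $g_4=|\sigma|/2+1$.

The invariant $\nu^+$ is not additive, so it needs a separate argument. Here we use the setting of Ni's work on Property G \cite{Ni}. Given a surface in $(Y\times I)\#N\overline{\mathbb CP^2}$ bounded by a knot, Ni caps it off inside a large surgery cobordism. This constrains the maps of the surgery formula no matter how complicated the Floer homology of $Y$ is. We use a related construction to remove the hypothesis $b_1(Y)=0$ from the theorem of Park, Wu and Yang.

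\begin{thm}\label{thm:Nu}
Let $Y$ be a closed, connected $3$--manifold, and let $X=(Y\times I)\#N\overline{\mathbb CP^2}$ for some $N\ge0$. Suppose that the local knot $K\times\{1\}$ bounds a connected surface $G\subset X$ whose homology class is in the image of $H_2(Y,K)$. Then $\nu^+(K)\le g(G)$. Consequently, $g_Y(K)=g_4(K)$ for every $Y$ if $K$ is $\nu^+$--sharp.
\end{thm}

\begin{rem}
Ni applies the adjunction relation of \cite{OSzSympl} to the capped surface. For a local knot this relation does not constrain $\nu^+$. We use instead the decomposition which underlies it, and which also appears in \cite[Section~3]{Ni}: a neighborhood of the surface is described by the Borromean knot. Rasmussen \cite{RasGT} used this description to bound the genus in $B^4$. The proof of Theorem~\ref{thm:Main} does not use Floer homology.
\end{rem}

\begin{rem}
One may also let $W$ be any compact connected $3$--manifold with $\partial W=S^2$, place $K$ in $S^2\times(0,1)\subset\partial(W\times I)$, and minimize the genus over all $W$ and all surfaces in $W\times I$. This is the virtual slice genus of the classical knot $K$, compare \cite{BN,DKK}. By Lemma~\ref{lem:Virtual}, our lower bounds apply to it as well.
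\end{rem}

We do not settle Question~\ref{ques:Main} in general. Our results show that a counterexample must satisfy $g_4(K)\ge\gst(K)+\frac32$ and cannot be $\nu^+$--sharp. The next proposition indicates where one might look.

\begin{prop}\label{prop:RP3}
If $J\subset S^3$ is strongly negative amphichiral, then its $(2,1)$--cable satisfies $g_{\mathbb RP^3}(J_{2,1})\le1$.
\end{prop}

\begin{conj}
There is a strongly negative amphichiral knot $J$ with $g_4(J_{2,1})\ge2$. Hence the answer to Question~\ref{ques:Main} is no for $Y=\mathbb RP^3$.
\end{conj}

Here is a plan of the paper. Section~\ref{sect:Prelim} lists the facts from Heegaard Floer homology that we need, and Section~\ref{sect:Cap} contains the proof of Theorem~\ref{thm:Nu}. In Section~\ref{sect:Covers} we cut surfaces open in cyclic covers, and deduce Theorem~\ref{thm:Main} and its corollaries. Section~\ref{sect:RP3} treats Proposition~\ref{prop:RP3}.


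\section{Preliminaries on Heegaard Floer homology}\label{sect:Prelim}

All coefficients are in $\mathbb F=\mathbb Z/2\mathbb Z$. We normalize $CF^-$ so that it is generated by the $[\mathbf x,i]$ with $i\le0$.

\subsection{Cobordism maps}

A connected Spin$^c$ cobordism $(W,\mathfrak S)$ between connected $3$--manifolds induces an $\mathbb F[U]$--linear map $F_{W,\mathfrak S}$ on $HF^-$. We use three properties from \cite{OSzFour}.

\begin{itemize}
\item A product cobordism induces the identity.
\item The map is unchanged by a blow-up, provided that $c_1(\mathfrak S)$ evaluates to $\pm1$ on the exceptional sphere.
\item If $W=W_1\cup_ZW_2$, then $F_{W_2,\mathfrak S_2}\circ F_{W_1,\mathfrak S_1}$ is the sum of the maps $F_{W,\mathfrak S}$ over all $\mathfrak S$ which restrict to $\mathfrak S_1$ and $\mathfrak S_2$.
\end{itemize}

As in \cite[Section~2]{Ni}, if $H^1(W_2)\to H^1(Z)$ is surjective, then the Mayer--Vietoris sequence shows that $\mathfrak S$ is determined by its two restrictions. In that case
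\begin{equation}\label{eq:Compose}
F_{W,\mathfrak S}=F_{W_2,\mathfrak S|W_2}\circ F_{W_1,\mathfrak S|W_1}.
\end{equation}

\begin{lem}\label{lem:Free}
If $c_1(\mathfrak s)$ is torsion, then $HF^-(Y,\mathfrak s)/\mathrm{Tors}$ is a nonzero, finitely generated, free $\mathbb F[U]$--module.
\end{lem}
\begin{proof}
This is well known, and amounts to $HF^\infty(Y,\mathfrak s)\ne0$. With coefficients in $\mathbb F[H^1(Y)]=\mathbb F[t_1^{\pm1},\dots,t_b^{\pm1}]$, the group $HF^\infty(Y,\mathfrak s)$ is $\mathbb F[U,U^{-1}]$, and each $t_i$ acts trivially \cite[Theorem~10.12]{OSzAnn2}. The untwisted complex is obtained by taking the mapping cones of $t_1-1,\dots,t_b-1$ in turn. At each stage the next map is nilpotent on a nonzero homology group, so its cone has nonzero homology.
\end{proof}

\subsection{Large surgery}

Let $L$ be a null-homologous knot in a closed $3$--manifold $M$, and let $\mathfrak t\in\spinc(M)$ be torsion. The complex $C=CFK^\infty(M,L,\mathfrak t)$ has a double filtration $(i,j)$. Put
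\[
A_k^-=C\{i\le0\text{ and }j\le k\},\qquad B^-=C\{i\le0\}\simeq CF^-(M,\mathfrak t),
\]
and let $v_k\co A_k^-\to B^-$ be the inclusion.

Turning the trace of $n$--surgery upside down gives a cobordism $W'_n(L)\co M_n(L)\to M$. It contains a capped Seifert surface $\widehat F$ of self-intersection $-n$. Let $\mathfrak x_0\in\spinc(W'_n(L))$ be the extension of $\mathfrak t$ with $\langle c_1(\mathfrak x_0),[\widehat F]\rangle=-n$.

\begin{thm}[\cite{OSzKnot,OSzIntSurg,RasThesis}]\label{thm:Large}
For all sufficiently large $n$, there is an isomorphism $HF^-(M_n(L),\mathfrak x_0|M_n(L))\cong H_*(A_0^-)$ which identifies $F_{W'_n(L),\mathfrak x_0}$ with $(v_0)_*$.
\end{thm}

For a knot $K\subset S^3$, both $H_*(A_k^-)/\mathrm{Tors}$ and $H_*(B^-)$ are copies of $\mathbb F[U]$, and $v_k$ induces multiplication by a power $U^{V_k(K)}$. By definition \cite{HW}, $\nu^+(K)$ is the least $k$ with $V_k(K)=0$.

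\subsection{The Borromean knot}

Let $V=\#^{2g}(S^1\times S^2)$, let $\mathfrak s_0$ be its torsion Spin$^c$ structure, and let $B_g\subset V$ be the genus $g$ Borromean knot. By \cite[Section~9]{OSzKnot},
\[
CFK^\infty(V,B_g,\mathfrak s_0)\simeq\bigoplus_{r=-g}^{g}\Lambda^{g+r}\otimes\mathbb F[U,U^{-1}],\qquad\Lambda^*=\Lambda^*(\mathbb F^{2g}).
\]
The differential vanishes, and $\Lambda^{g+r}$ lies in filtration level $(0,r)$ and Maslov grading $r$. The $3$--handle cobordism $V\to S^3$ raises the grading by $g$. So its map, which is onto, sends the generator of $\Lambda^0$ to the generator of $HF^-(S^3)$ and kills $\Lambda^p$ for $p>0$.

\begin{lem}\label{lem:Kunneth}
Let $K\subset Y$ be a local knot and let $\mathfrak s\in\spinc(Y)$ be torsion. Consider the map $v_0$ for $K\#B_g\subset Y\#V$ in the Spin$^c$ structure $\mathfrak s\#\mathfrak s_0$, and the map $F_3$ of the $3$--handle cobordism $Y\#V\to Y$. If $F_3\circ(v_0)_*$ is surjective, then $V_g(K)=0$.
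\end{lem}
\begin{proof}
By the K\"unneth formula \cite[Theorem~7.1]{OSzKnot}, $v_0$ is the direct sum, over $-g\le r\le g$, of the maps
\[
\mathrm{id}\otimes v_{-r}\otimes\mathrm{id}\co CF^-(Y,\mathfrak s)\otimes A^-_{-r}(K)\otimes\Lambda^{g+r}\to CF^-(Y,\mathfrak s)\otimes B^-(K)\otimes\Lambda^{g+r}.
\]
The K\"unneth map commutes with cobordisms performed in one summand \cite[Proposition~4.4]{OSzAbGr}, so $F_3$ is the projection to the term $r=-g$. Thus the hypothesis says that
\[
(\mathrm{id}\otimes v_g)_*\co H_*\big(CF^-(Y,\mathfrak s)\otimes A_g^-(K)\big)\to HF^-(Y,\mathfrak s)
\]
is surjective. Modulo torsion, this map is multiplication by $U^{V_g(K)}$ on $HF^-(Y,\mathfrak s)/\mathrm{Tors}$. Lemma~\ref{lem:Free} now forces $V_g(K)=0$.
\end{proof}


\section{Capping off the surface}\label{sect:Cap}

In this section we factor the identity map of $HF^-(Y)$ through a large surgery cobordism.

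\begin{proof}[Proof of Theorem~\ref{thm:Nu}]
Write $g=g(G)$, and fix $n$ so large that Theorem~\ref{thm:Large} applies to $K\#B_g\subset Y\#V$. Blow up $X$ at $n$ interior points of $G$. Call the result $X'$, the new exceptional classes $E_1,\dots,E_n$, and the proper transform $G'$. Let $F$ be a Seifert surface for $K$ inside its ball. By the hypothesis on $[G]$,
\[
[G'\cup-F]=A-E_1-\dots-E_n
\]
for some $A$ in the image of $H_2(Y)$. This class has square $-n$.

Let $P$ be a regular neighborhood of $(Y\times\{1\})\cup G'$ in $X'$. Relative to its boundary, $G'$ has a handle decomposition with $2g$ one-handles and one two-handle. Thickening it, we see that $P$ is built on $Y\times\{1\}$ from $2g$ one-handles and a two-handle attached along $K\#B_g$. Reading $X'$ from $Y\times\{0\}$ to $Y\times\{1\}$, we obtain a decomposition
\[
Y\xrightarrow{\ W_1\ }Z\xrightarrow{\ W_2\ }Y\#V\xrightarrow{\ W_3\ }Y,
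\]
where $P=W_2\cup W_3$ and $W_3$ is the $3$--handle cobordism. The capped Seifert surface $\widehat F\subset W_2$ represents $\pm[G'\cup-F]$ modulo the image of $H_2(Y\#V)$. Hence it has square $-n$, and $W_2=W'_n(K\#B_g)$.

Choose a torsion $\mathfrak s\in\spinc(Y)$. Extend it to $\mathfrak S\in\spinc(X')$ so that $c_1(\mathfrak S)$ is $\pm1$ on all $N+n$ exceptional classes. Then $\mathfrak S$ restricts to $\mathfrak s\#\mathfrak s_0$ on $Y\#V$, since the spheres in $V$ bound balls in $W_3$. We may choose the signs on $E_1,\dots,E_n$ so that $\langle c_1(\mathfrak S),[\widehat F]\rangle=-n$. This means that $\mathfrak S|W_2=\mathfrak x_0$.

Since $n\ne0$, the restriction map $H^1(P)\to H^1(Z)$ is an isomorphism. So is $H^1(W_3)\to H^1(Y\#V)$. The blow-up formula and (\ref{eq:Compose}) therefore give
\[
\mathrm{id}=F_{X',\mathfrak S}=F_3\circ F_{W_2,\mathfrak x_0}\circ F_{W_1,\mathfrak S|W_1}
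\]
on $HF^-(Y,\mathfrak s)$. By Theorem~\ref{thm:Large}, $F_3\circ(v_0)_*$ is surjective. Lemma~\ref{lem:Kunneth} shows that $V_g(K)=0$, that is, $\nu^+(K)\le g$.

When $N=0$ the hypothesis on $[G]$ is automatic, so $\nu^+(K)\le g_Y(K)$. Reversing orientations gives $\nu^+(-K)\le g_{-Y}(-K)=g_Y(K)$. The last assertion follows.
\end{proof}


\section{Cyclic covers and the stable $4$--genus}\label{sect:Covers}

The idea of this section is as follows. A surface in $Y\times I$ lifts to the $n$--fold cyclic cover dual to a surface $S\subset Y$. Cutting that cover along a single lift of $S$ costs an amount of genus which does not depend on $n$. After three such cuts, interspersed with finite covers, the $3$--manifold will embed in $S^4$.

\subsection{Surfaces bounded by many copies of $K$}

Fix a knot $K\subset S^3$. For a compact surface $G$, possibly disconnected, let $g(G)$ be the sum of the genera of its components.

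\begin{defn}
A {\it $K$--surface} is a pair $(M,G)$ with the following properties. The $3$--manifold $M$ is compact, and may be disconnected or have boundary. The surface $G$ is compact and properly embedded in $\mathrm{int}(M)\times(0,1]$, and may have closed components. Its boundary consists of $m\ge1$ local copies of $K$, lying in disjoint balls $B_1,\dots,B_m\subset\mathrm{int}(M)\times\{1\}$.

The {\it ratio} of $(M,G)$ is $g(G)/m$. Capping off $G$ with Seifert surfaces in the balls defines a class $[G]\in H_2(M)$.
\end{defn}

If $M$ is disconnected, then some component of $M$ carries a $K$--surface whose ratio is at most that of $(M,G)$. If $[G]=0$, the same is true on this component. We will pass to such a component without comment.

The next lemma uses the classical trick of merging singular points \cite{FM}.

\begin{lem}\label{lem:Merge}
Let $(M,G)$ be a $K$--surface with $m$ boundary components. If $M$ embeds in $S^4$, then $g_4(mK)\le g(G)$.
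\end{lem}
\begin{proof}
The normal bundle of $M$ is trivial, so there is an orientation-preserving embedding of $M\times[0,2]$ in $S^4$. The surface $G$ then lies outside the interiors of the disjoint $4$--balls $D_i=B_i\times[1,2]$, and meets each $\partial D_i$ in a copy of $K$. Join the components of $G$ by tubes to make it connected. This does not change $g(G)$.

Choose $m-1$ disjoint arcs in $G$ which connect its boundary components in the pattern of a tree. The union $D$ of the $D_i$ and of thin tubular neighborhoods of these arcs is a smooth $4$--ball. Hence $S^4\setminus\mathrm{int}(D)$ is a $4$--ball too. It meets $G$ in a connected surface of genus $g(G)$ whose boundary is $mK$.
\end{proof}

\begin{lem}\label{lem:Cover}
Let $(M,G)$ be a $K$--surface with $m$ boundary components, let $M'\to M$ be a $d$--fold cover, and let $G'$ be the preimage of $G$. Then $(M',G')$ is a $K$--surface with $dm$ boundary components, and $g(G')\le d\,g(G)$. If $[G]=0$, then $[G']=0$.
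\end{lem}
\begin{proof}
The balls lift, so the cover $G'\to G$ extends to a cover of the closed surfaces obtained by adding disks. A connected $e$--fold cover of a closed surface of genus $h$ has genus
\begin{equation}\label{eq:Genus}
e(h-1)+1.
\end{equation}
This is at most $eh$. The class $[G']$ is the transfer of $[G]$.
\end{proof}

\subsection{Cutting}

Let $S$ be a closed surface, possibly disconnected, in a closed $3$--manifold $M$. Cut $M$ along $S$, and glue $n$ copies of the result end to end. We denote this manifold by $M[S,n]$. Its boundary consists of two copies of $S$, and identifying them gives the $n$--fold cyclic cover of $M$ dual to $S$.

\begin{lem}\label{lem:Cut}
Let $(M,G)$ be a $K$--surface with $m$ boundary components, where $M$ is closed. Let $S\subset M$ be a closed surface disjoint from the balls $B_i$, and suppose that $[G]=k[S]$ for some integer $k$, possibly $0$. Then there is a constant $C$ with the following property. For each $n\ge1$ there is a $K$--surface $(M[S,n],G_n)$ with $nm$ boundary components, such that
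\[
g(G_n)\le n\,g(G)+C
\]
and $[G_n]$ is in the image of $H_2(\partial M[S,n])$.
\end{lem}
\begin{proof}
Make $G$ transverse to $S\times I$, and let $L=G\cap(S\times I)$. This is an oriented link in $S\times(0,1)$. Let $z$ be the $2$--cycle in $M\times I$ formed by $G$, the Seifert surfaces in the balls, and $-k$ times a push-off of $S\times\{0\}$ disjoint from $S\times I$. By hypothesis $z=\partial c$ for a $3$--chain $c$, which we may take transverse to $S\times I$. The $2$--chain $e=c\cap(S\times I)$, suitably oriented, has boundary $L$. So $L$ is null-homologous in $S\times I$, and it bounds a compact embedded surface $E\subset S\times(0,1)$.

Lift $G$ to the $n$--fold cyclic cover dual to $S$, and cut along one lift of $S\times I$. The result is a surface in $M[S,n]\times I$ which meets each of the two copies of $S\times I$ in a copy of $L$. Its genus is at most $n\,g(G)$ by Lemma~\ref{lem:Cover}, because cutting does not raise the genus. Attach $E$ to one copy of $L$ and $-E$ to the other, add a collar to $M[S,n]$, and smooth the corners. This is $G_n$. Gluing along one circle raises the genus by at most one, so we can take $C=2g(E)+2|L|$, where $|L|$ is the number of components of $L$.

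It remains to find $[G_n]$. Lift $z$ and $c$, and cut them in the same way. The cut-open lift of $c$ shows that the cut-open lift of $z$, closed up with $\pm e$ at the two ends, is null-homologous in $M[S,n]\times I$. Replacing $e$ by $E$ changes this cycle by a class from $\partial M[S,n]$. Each lifted push-off of $S$ is homologous to one end of $M[S,n]$. Hence $[G_n]$ comes from the boundary.
\end{proof}

Note that the ratio of $G_n$ exceeds that of $G$ by at most $C/(nm)$. Moreover, suppose we close up $M[S,n]$ by gluing a separate compact $3$--manifold to each component of its boundary. Then $[G_n]=0$ in the resulting closed manifold.

\subsection{Reduction to a submanifold of $S^4$}

We need the following consequences of geometrization, see \cite{AFW} for an account.

\begin{itemize}
\item[(T1)] The fundamental group of a compact $3$--manifold is residually finite \cite{Hempel}.
\item[(T2)] Every closed prime $3$--manifold has a finite cover which is $S^3$, or $S^1\times S^2$, or irreducible with $b_1>0$. The hyperbolic case is due to Agol \cite{Agol}.
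\item[(T3)] A closed irreducible $3$--manifold whose JSJ decomposition has at least one torus and at least one hyperbolic piece has a finite cover which fibers over $S^1$ \cite{PW}.
\end{itemize}

The covers in (T2) and (T3) can be taken to be regular. They can also be combined across a connected sum. Given finite regular covers $M'_j\to M_j$, the kernel of
\[
\pi_1(M_1\#\cdots\#M_r)\to\prod_j\pi_1(M_j)/\pi_1(M'_j)
\]
defines a finite cover of $M_1\#\cdots\#M_r$. It is a connected sum of copies of the $M_j'$ and copies of $S^1\times S^2$.

Cutting is also compatible with connected sums. We can obtain $M=M_1\#\cdots\#M_r$ from $\bigsqcup M_j$ by {\it $0$--surgeries}, each of which removes two open balls and identifies the two boundary spheres. Let $S=\bigcup S_j$, where $S_j\subset M_j$ misses these balls and may be empty. Then
\begin{equation}\label{eq:Sum}
M[S,n]\text{ is obtained from }\bigsqcup_jM_j[S_j,n]\text{ by $0$--surgeries.}
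\end{equation}

\begin{lem}\label{lem:Caps}
Every closed connected surface $T$ of positive genus is the boundary of a compact irreducible $3$--manifold $Q_T$ such that $T$ is incompressible in $Q_T$, and $Q_T$ contains an incompressible torus bounding a figure-eight knot exterior.
\end{lem}
\begin{proof}
By Myers' theorem \cite{Myers}, a handlebody with boundary $T$ contains a knot whose exterior is irreducible and has incompressible boundary. Glue a figure-eight knot exterior to the new torus boundary component.
\end{proof}

\begin{prop}\label{prop:Ratio}
If $(M,G)$ is a $K$--surface with $M$ closed, then its ratio is at least $\gst(K)$.
\end{prop}
\begin{proof}
Let $\rho$ be the ratio and let $\varepsilon>0$. We modify $(M,G)$ in three steps, each of which raises the ratio by at most $\varepsilon$. At the start of each step we may assume that $M$ is connected. Whenever a surface $S$ has been chosen, we move the balls $B_i$ off $S$ by an ambient isotopy, carrying $G$ along.

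\vspace{5pt}\noindent{\bf Step 1.} {\it We arrange that $[G]=0$.}

If $[G]\ne0$, choose a surface $S\subset M$ representing $[G]$. Apply Lemma~\ref{lem:Cut} with $n$ large, and glue a handlebody to each boundary component of $M[S,n]$. We get a $K$--surface with zero homology class in a closed manifold.

\vspace{5pt}\noindent{\bf Step 2.} {\it We arrange in addition that every prime summand of $M$ has a finite cover which fibers over $S^1$.}

By (T2) and Lemma~\ref{lem:Cover}, we may pass to a finite cover and assume that $M=M_1\#\cdots\#M_r$, where each $M_j$ is $S^3$, or $S^1\times S^2$, or irreducible with $b_1>0$. In the first two cases let $S_j=\emptyset$. In the third, let $S_j\subset M_j$ be an incompressible surface without sphere components which represents a nonzero homology class. Apply Lemma~\ref{lem:Cut} to $S=\bigcup S_j$, with $k=0$ and $n$ large. Then glue $Q_T$ to each boundary component $T$ of $M[S,n]$. We obtain a closed manifold in which $[G_n]=0$.

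Suppose that $S_j\ne\emptyset$. Then $M_j[S_j,n]$ is irreducible and has incompressible boundary. Each of its components has nonempty boundary. Indeed, $[S_j]\ne0$, so the infinite cyclic cover of $M_j$ dual to $S_j$ has no compact component. After the $Q_T$ are attached, each component is therefore closed and irreducible, and has a figure-eight knot exterior as a JSJ piece. By (T3) it has a fibered finite cover. By (\ref{eq:Sum}), every other prime summand of our new manifold is $S^1\times S^2$.

\vspace{5pt}\noindent{\bf Step 3.} {\it We arrange that $M$ embeds in $S^4$.}

Pass to a finite cover so that $M=M_1\#\cdots\#M_r$, where each $M_j$ is $S^3$ or fibers over $S^1$. We still have $[G]=0$. Let $S_j$ be a fiber of $M_j$, or empty if $M_j=S^3$. Apply Lemma~\ref{lem:Cut} to $S=\bigcup S_j$, with $k=0$ and $n$ large.

Every component of $M_j[S_j,n]$ is $S^3$ or the product of a closed surface with an interval, so it embeds in $S^3$. By (\ref{eq:Sum}), $M[S,n]$ embeds in a manifold obtained from a disjoint union of $3$--spheres by $0$--surgeries. Each component of that manifold is $\#^p(S^1\times S^2)$ for some $p\ge0$, which is the boundary of a regular neighborhood of a graph in $S^4$. Hence $M[S,n]$ embeds in $S^4$.

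\vspace{5pt}
We now have a $K$--surface of ratio at most $\rho+3\varepsilon$ in a manifold which embeds in $S^4$. If it has $m'$ boundary components, Lemma~\ref{lem:Merge} gives
\[
\gst(K)\le\frac{g_4(m'K)}{m'}\le\rho+3\varepsilon.
\]
As $\varepsilon$ was arbitrary, $\gst(K)\le\rho$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(1) The projection of $G$ to $Y$ is compact and has measure zero, so it misses some ball. Let $Y^\circ$ be the complement of the interior of this ball, chosen disjoint from the ball containing $K$. The universal cover $\widetilde Y^\circ$ embeds smoothly in $S^3$ by a lemma of Boden and Nagel \cite[Lemma~2.11]{BN}, see also \cite[Section~2]{NOPP}.

Let $\widetilde G$ be one component of the preimage of $G$ in $\widetilde Y^\circ\times I$. It is an $n$--fold cover of $G$. Its boundary consists of $n$ copies of $K$ in disjoint balls, and its genus is $n(g-1)+1$ by (\ref{eq:Genus}). Being compact, it lies over a compact submanifold of $\widetilde Y^\circ$. Lemma~\ref{lem:Merge} gives $g_4(nK)\le n(g-1)+1$.

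(2) By (T1), $\pi_1(Y)$ has finite quotients in which the image of $H$ has arbitrarily large order $n$. Let $Y'\to Y$ be the regular cover corresponding to such a quotient, and let $G'$ be one component of the preimage of $G$. Then $(Y',G')$ is a $K$--surface with $n$ boundary components and genus $n(g-1)+1$. By Proposition~\ref{prop:Ratio},
\[
\gst(K)\le g-1+\frac1n.
\]
Now let $n$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Stable}]
Both cases of Theorem~\ref{thm:Main} imply $\gst(K)\le g_Y(K)$. Applying this to $nK$, we get
\[
n\,\gst(K)=\gst(nK)\le g_Y(nK)\le g_4(nK).
\]
Divide by $n$ and take the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Exact}]
Suppose that $g_Y(K)\le g_4(K)-1$, and let $G$ realize $g_Y(K)$. The case $n=1$ of Theorem~\ref{thm:Main}(1) shows that $H$ is nontrivial. Hence the theorem gives
\[
\gst(K)\le g_Y(K)-\tfrac12\le g_4(K)-\tfrac32.
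\]
If $\pi_1(Y)$ is torsion-free, then $H$ is infinite, and we get $\gst(K)\le g_4(K)-2$. Finally, an additive genus bound satisfies $|\phi(K)|=|\phi(nK)|/n\le g_4(nK)/n$ for all $n$, so $|\phi(K)|\le\gst(K)$.
\end{proof}


\section{Knots in $\mathbb RP^3$}\label{sect:RP3}

In this section we prove Proposition~\ref{prop:RP3}. We begin with the comparison promised in the introduction.

\begin{lem}\label{lem:Virtual}
Let $W$ be a compact connected $3$--manifold with $\partial W=S^2$, and let $Y=W\cup B^3$. If a knot $K\subset S^2\times(0,1)\subset\partial(W\times I)$ bounds a connected surface of genus $g$ in $W\times I$, then $g_Y(K)\le g$.
\end{lem}
\begin{proof}
Choose a $3$--ball $D\subset S^2\times(0,1)$ containing $K$. The $4$--ball $B^3\times I$ contains a copy of $D\times[0,1]$ which meets its boundary only in $D\times\{0\}=D$ and in $D\times\{1\}\subset\mathrm{int}(B^3)\times\{1\}$. Extend the surface by $K\times[0,1]$.
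\end{proof}

A knot $J\subset\mathbb R^3\cup\{\infty\}$ is {\it strongly negative amphichiral} if, after an isotopy, it passes through $0$ and $\infty$ and is invariant under $\iota(x)=-x$. The construction below is in the spirit of Kawauchi's proof that such knots are rationally slice \cite{Kaw}.

\begin{proof}[Proof of Proposition~\ref{prop:RP3}]
Let $T$ be the boundary of an $\iota$--invariant tubular neighborhood of $J$. The involution $\iota|T$ is free and reverses orientation, so in suitable angular coordinates it is $(\theta,\psi)\mapsto(-\theta,\psi+\pi)$. Since $\iota$ reverses the orientation of $J$, it takes the class of the Seifert longitude to its negative. Hence the curve $\lambda=\{\psi=0\}$ is a Seifert longitude. It is disjoint from $\iota(\lambda)$, and $\lambda\cup-\iota(\lambda)$ is the $(2,0)$--cable of $J$ with coherent orientations.

Identify $\mathbb R^3\setminus\{0\}$ with $S^2\times(0,1)$ so that $\iota(x,t)=(-x,t)$. Let
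\[
W=(S^2\times[-1,1])/\big((x,s)\sim(-x,-s)\big),
\]
which is a punctured $\mathbb RP^3$, and identify $\partial W$ with $S^2\times\{1\}$. The set
\[
\big\{([x,s],t)\in W\times I\;\big|\;(x,t)\in\lambda,\ s\in[-1,1]\big\}
\]
is a properly embedded annulus, because $\lambda\cap\iota(\lambda)=\emptyset$. Its oriented boundary is $\lambda\cup-\iota(\lambda)\subset\partial W\times(0,1)$. Attaching one half-twisted band between the two components produces a surface of genus one bounded by $J_{2,1}$. Our conclusion follows from Lemma~\ref{lem:Virtual}.
\end{proof}

\begin{rem}
Let $K$ be the $(2,1)$--cable of the figure-eight knot. It is not slice \cite{DKMPS}, so the surface just constructed has $H\cong\mathbb Z/2\mathbb Z$. Theorem~\ref{thm:Main}(1) then gives $g_4(2K)\le1$. Since $K$ has infinite order in the concordance group \cite{KPT}, the inequality of that theorem is sharp in this example.
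\end{rem}


\end{document}
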